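# A short proof of the Kesseböhmer–Kombrink theorem on Minkowski content

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kesseböhmer and Kombrink determined the local Minkowski content and the local fractal Euler characteristic of limit sets of conformal graph directed systems on the line. We prove their theorem in full, without using a renewal theorem, complex transfer operators or a rigidity theorem. The main step is to integrate one renewal equation and its square. In the lattice case we also weaken their analyticity hypothesis to $C^{1+\alpha}$ with $\alpha$ larger than the dimension, and we show that this threshold is sharp.

## 1. Introduction

### Setting

Consider a finite directed multigraph in which the edge $a$ goes from the vertex $o(a)$ to the vertex $\tau(a)$. We assume that its edge incidence matrix is aperiodic and irreducible, that is, some power of it is positive. We exclude the trivial case of a single edge, whose limit set is a point.

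A *conformal graph directed system* consists of compact intervals $X_v$ with non-empty interior, one for each vertex, and $C^{1+\alpha}$ maps $\phi_a:X_{\tau(a)}\to X_{o(a)}$, where $0<\alpha\le1$. The maps satisfy $0<|\phi_a'|\le r<1$, and their images have pairwise disjoint interiors.

A *word* is a finite path $w=a_1\cdots a_n$. Put $|w|=n$ and $\phi_w=\phi_{a_1}\circ\dots\circ\phi_{a_n}$, and let $X_w$ be the image of $\phi_w$. Let $\Sigma$ be the space of infinite paths, $\sigma$ the shift, and $[w]$ the cylinder of paths beginning with $w$. For $x\in\Sigma$, let $\pi x$ be the point common to all $X_{x_1\cdots x_n}$. The *limit set* is $F=\pi\Sigma$.

The geometric potential
$$\xi(x)=-\log|\phi_{x_1}'(\pi\sigma x)|$$
is positive and Hölder continuous. It is *lattice* if $\xi-\psi+\psi\circ\sigma$ takes values in a discrete subgroup of $\mathbb R$ for some continuous $\psi:\Sigma\to\mathbb R$.

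Write $r_w(x)=|\phi_w'(\pi x)|$. In sums involving $r_w(x)$, the word $w$ may be empty and must satisfy $wx\in\Sigma$.

Let $\delta>0$ be the number for which $-\delta\xi$ has pressure zero, and put $\mathcal Lq(x)=\sum_{\sigma y=x}e^{-\delta\xi(y)}q(y)$. The classical Ruelle–Perron–Frobenius theorem [B, Theorem 1.7] gives a continuous $h>0$ and a probability measure $\hat\nu$ on $\Sigma$ with
$$\mathcal Lh=h,\qquad \mathcal L^*\hat\nu=\hat\nu,\qquad \int h\,d\hat\nu=1,\qquad \mathcal L^n1=\sum_{|w|=n}r_w^\delta\to h\ \text{ uniformly}.\tag{1}$$

This is our only non-elementary input, and it is already needed to define the objects in the theorem:

- $\mu=h\hat\nu$ is the invariant Gibbs measure. It gives every cylinder positive mass, and its entropy is $H=\delta\int\xi\,d\mu$.
- $\nu=\pi_*\hat\nu$ is the $\delta$-conformal measure (see [MU, §4.2]). Its support is $F$.

For a non-empty word $w$, let $J_w$ be the convex hull of $\pi[w]$. The *gaps of $w$* are the components of $J_w\setminus\bigcup_aJ_{wa}$. For $m\ge1$, let $\mathcal G_m$ be the finite set of gaps of words of length $m$, called the gaps of *level* $m$. These are the image gaps $L_\omega^{v,j}$, $|\omega|=m$, of [KK2].

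### The theorem

Let $\lambda$ be Lebesgue measure and $F_\varepsilon$ the closed $\varepsilon$-neighbourhood of $F$. Define the measures
$$M_1^\varepsilon=\varepsilon^{\delta-1}\lambda(F_\varepsilon\cap\cdot),\qquad M_0^\varepsilon=\tfrac12\varepsilon^\delta\,\#(\partial F_\varepsilon\cap\cdot).$$
Their weak limits as $\varepsilon\to0$, when they exist, are the *local Minkowski content* and the *local fractal Euler characteristic*.

**Theorem.** *Suppose $\lambda(F)=0$. Then $\delta<1$, and $c=\lim_m\sum_{G\in\mathcal G_m}|G|^\delta$ exists in $(0,\infty)$. Put*
$$\gamma_1=\frac{2^{1-\delta}c}{(1-\delta)H},\qquad \gamma_0=\frac{2^{-\delta}c}{H}.$$
*For $k=0,1$ the following hold.*

**(a)** $0<\liminf_{\varepsilon\to0}M_k^\varepsilon(\mathbb R)\le\limsup_{\varepsilon\to0}M_k^\varepsilon(\mathbb R)<\infty$.

**(b)** $|\log T|^{-1}\int_T^1M_k^\varepsilon\,\frac{d\varepsilon}{\varepsilon}\to\gamma_k\nu$ *weakly as $T\to0$.*

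**(c)** *If $\xi$ is non-lattice, then $M_k^\varepsilon\to\gamma_k\nu$ weakly.*

**(d)** *If $\xi$ is lattice and $\alpha>\delta$, then $M_k^\varepsilon$ has no weak limit. This covers all lattice systems of $C^2$ maps, and in particular of analytic maps.*

By (a), $\delta$ is the Minkowski dimension of $F$, and $\delta-1$ and $\delta$ are the scaling exponents used in [KK2]. So the Theorem contains all three parts of the main theorem of [KK2] (Theorem 3.7 of the arXiv version).

### Previous proofs

With analytic maps in (d), the Theorem is due to Kesseböhmer and Kombrink: [KK1] treats one vertex and [KK2] the general case. Earlier work on self-similar sets includes [LP], [Fa] and [Gz].

The proof in [KK1, KK2] applies Lalley's non-lattice renewal theorem and an extension of his lattice renewal theorem [L]. These rest on the spectral and perturbation theory of complex transfer operators. A result of Rataj and Winter [RW] then passes from $k=0$ to $k=1$. For non-existence, a rigidity theorem conjugates an analytic lattice system to a system of similarities, and a periodic function is analysed in four cases.

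The later and more general treatments [Ko], [KK3] and [PU] also rest on complex transfer operators. The probabilistic alternative is Kesten's Markov renewal theorem [Ke], simplified for compact state spaces in [KP]. That is itself a substantial theorem.

### What is new

1. **One short argument replaces the renewal theory (§3).** Integrating the renewal equation gives the upper bound and the constant. Integrating its square shows that every limit profile is periodic. The lattice, non-lattice and averaged cases are handled together.
2. **A covering argument replaces the rigidity theorem and the case analysis (§5).** It needs only $\alpha>\delta$.
3. **Part (d) fails for $\alpha=\delta$ (§6).** This example is not needed for the Theorem.

Several ideas are borrowed, though everything we use beyond (1) is proved here. Taking limits of translates comes from Feller's proof of the renewal theorem [Fe, Ch. XI]. The quadratic estimate is in the spirit of the relative entropy method [MMP]. Approximation by gaps of a high level, including Lemma 1, follows [KK1, KK2]. Putting the parallel volume into the renewal equation follows [Fa], [Gz] and [Ko]. The passage from $k=1$ to $k=0$ is the classical monotone density argument; compare [LP] and [RW].

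**Notation.** $A=e^{\pm\eta}B$ means $e^{-\eta}B\le A\le e^\eta B$. The symbol $\eta_m$ denotes a sequence tending to $0$. It may change from line to line, and it depends only on the system and on the test function $f$ below.

## 2. Gaps

The intervals $X_w$ with $|w|=m\ge1$ have disjoint interiors and length $O(r^m)$. Hence $\pi$ is at most two-to-one. Since every cylinder is infinite, every set $\pi[w]$ is infinite.

For the same reason, the sets $K_m=\bigcup_{|w|=m}J_w$ decrease to $F$, and $K_m\setminus K_{m+1}$ is the disjoint union of the gaps of level $m$. A gap $G$ of a word $z$ is an open interval with endpoints in $\pi[z]$, so it is a component of $\mathbb R\setminus F$. Fix $x_G\in[z]$ such that $\pi x_G$ is an endpoint of $G$.

Since $\phi_wJ_z=J_{wz}$, the gaps of level $m+n$ are the sets $\phi_wG$ with $G\in\mathcal G_m$, $|w|=n$ and $wx_G\in\Sigma$, each listed once. Thus
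$$K_m\setminus F=\bigsqcup_{G\in\mathcal G_m}\ \bigsqcup_{w:\,wx_G\in\Sigma}\phi_wG.\tag{2}$$
In particular $\mathcal G_m\neq\emptyset$, because the infinite null set $F$ is not a finite union of intervals.

The chain rule and the Hölder continuity of $\log|\phi_a'|$ give a constant $C>0$, independent of $w$, such that
$$\bigl|\log|\phi_w'(s)|-\log|\phi_w'(s')|\bigr|\le\text{const}\sum_{j\ge0}\bigl(r^j|s-s'|\bigr)^\alpha\le C|s-s'|^\alpha.\tag{3}$$
By the mean value theorem,
$$|\phi_wG|=e^{\pm C|G|^\alpha}\,r_w(x_G)\,|G|.\tag{4}$$

**Lemma 1.** *The sequences $c_m=\sum_{G\in\mathcal G_m}|G|^\delta$ and $c_m^*=\sum_{G\in\mathcal G_m}|G|^\delta h(x_G)$ have a common limit $c\in(0,\infty)$. Moreover $\delta<1$.*

*Proof.* By (4),
$$c_{m+n}=e^{\pm\eta_m}\sum_{G\in\mathcal G_m}|G|^\delta\,\mathcal L^n1(x_G).$$
By (1), both $\liminf_nc_n$ and $\limsup_nc_n$ are therefore $e^{\pm\eta_m}c_m^*$. So they are positive and finite, and letting $m\to\infty$ proves the first claim.

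The gaps are disjoint subsets of a bounded set, so $\sum_{G\in\mathcal G_m}|G|\to0$. Thus $\delta\ge1$ would force $c=0$. ∎

## 3. The renewal function

Fix a continuous $f:\mathbb R\to(0,\infty)$. For $x\in\Sigma$ and $t\in\mathbb R$ put
$$u(x,t)=\frac{e^{-\delta t}}{h(x)}\sum_wf(\pi(wx))\min\{1,e^tr_w(x)\},\qquad \kappa=\frac{\int f\,d\nu}{(1-\delta)H}.$$

**Proposition 2.** *The function $u$ is bounded, and it is bounded away from $0$ for $t\ge0$. For every $x$, we have $\frac1T\int_0^Tu(x,t)\,dt\to\kappa$ as $T\to\infty$. If $\xi$ is non-lattice, then $u(x,t)\to\kappa$ as $t\to\infty$.*

*Proof.* **Step 1: the equation.** Since $r_w\le r^{(1-\delta)|w|}r_w^\delta$, (1) shows that $\sum_wr_w(x)$ is bounded. Hence $0<u(x,t)=O(e^{(1-\delta)t})$.

Suppose $x$ and $x'$ share their first $m\ge1$ letters. Then the same words $w$ occur in both sums, and $|\pi(wx)-\pi(wx')|=O(r^m)$. Comparing the sums term by term with (3) gives
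$$u(x',t')=e^{\pm(\eta_m+|t-t'|)}\,u(x,t).\tag{5}$$

Put $p(y)=e^{-\delta\xi(y)}h(y)/h(\sigma y)>0$. By (1), $\sum_{\sigma y=x}p(y)=1$. Define the averaging operator
$$Pq(x,t)=\sum_{\sigma y=x}p(y)\,q(y,t-\xi(y)).$$
In the sum defining $u$, separate the empty word and group the other words by their last letter $a$. Since $r_{wa}(x)=r_w(ax)e^{-\xi(ax)}$, this gives
$$u=g+Pu,\qquad g(x,t)=\frac{f(\pi x)}{h(x)}\,e^{-\delta t}\min\{1,e^t\}.\tag{6}$$

All double integrals below are with respect to $d\mu(x)\,dt$. From $\mathcal L^*\hat\nu=\hat\nu$ we get $\int Pq(x,t)\,d\mu(x)=\int q(x,t-\xi(x))\,d\mu(x)$. So, for continuous $q\ge0$,
$$\iint_{t\le T}Pq=\iint_{t\le T-\xi(x)}q.\tag{7}$$
We apply this to $q=u$ and to $q=u^2$. Both are integrable on $\{t\le T\}$, because $u=O(e^{(1-\delta)t})$.

**Step 2: integrate the equation.** By (6) and (7), as $T\to\infty$,
$$\iint_{T-\xi(x)<t\le T}u=\iint_{t\le T}g\ \nearrow\ \frac{\int f\,d\nu}{\delta(1-\delta)}=\kappa\int\xi\,d\mu.\tag{8}$$
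Given $y\in\Sigma$, restrict the left integral to $[y_1]\times(T-\min\xi,T]$. By (5), the result is at least a fixed positive multiple of $u(y,T)$. Hence $u$ is bounded.

The function $u$ has a positive minimum on $\Sigma\times[0,\max\xi]$. Since $u\ge Pu$, this lower bound extends to all $t\ge0$, by induction in steps of length $\min\xi$.

**Step 3: integrate its square.** Put $\operatorname{Var}q=P(q^2)-(Pq)^2\ge0$. By (6), $(Pu)^2=(u-g)^2\ge u^2-2ug$. By (7), $\iint_{t\le T}P(u^2)\le\iint_{t\le T}u^2$. Combining these and letting $T\to\infty$ gives
$$\iint\operatorname{Var}u\le2\sup u\iint g<\infty.\tag{9}$$

Call $U$ a *profile* if it is a locally uniform limit of translates $u(x,t+T_j)$ with $T_j\to\infty$. Since $u$ is bounded, (5) makes it uniformly continuous. By Arzelà–Ascoli, every sequence $T_j\to\infty$ has a subsequence that yields a profile.

Let $U$ be a profile. By (9), the integral of $\operatorname{Var}u$ over $\Sigma\times[T_j-R,T_j+R]$ tends to $0$ for each $R$. Since $P$ commutes with translations in $t$, it follows that $\operatorname{Var}U=0$ almost everywhere. This holds everywhere, because $U$ is continuous and $\mu$ has full support.

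Also $U=PU$, since $g\to0$ as $t\to\infty$. Zero variance means that all the values being averaged equal their mean. Therefore
$$U(y,t-\xi(y))=U(\sigma y,t)\qquad\text{for all }y,t.\tag{10}$$

**Step 4: identify the profiles.** Fix a periodic point $x^*=\sigma^nx^*$ and put $\ell=\sum_{j<n}\xi(\sigma^jx^*)>0$. By (10), $U(x^*,\cdot)$ has period $\ell$, and each $U(wx^*,\cdot)$ is a translate of it. The points $wx^*$ are dense in $\Sigma$, so $U(x,\cdot)$ has period $\ell$ for every $x$.

For real $\theta$ with $e^{i\theta\ell}=1$, consider the Fourier coefficient
$$U_\theta(x)=\frac1\ell\int_0^\ell U(x,t)e^{-i\theta t}\,dt.$$
It is continuous in $x$, and (10) gives
$$U_\theta\circ\sigma=e^{-i\theta\xi}\,U_\theta.\tag{11}$$
Thus $|U_\theta|$ is constant on the points $wx^*$, and hence on $\Sigma$. In particular the mean $U_0\ge0$ is constant.

By (8), $\iint_{T-\xi(x)<t\le T}U=\kappa\int\xi\,d\mu$ for every $T$. The average of the left side over $T\in[0,\ell]$ is $U_0\int\xi\,d\mu$, so $U_0=\kappa$. As this holds for every profile, $\frac1\ell\int_T^{T+\ell}u(x,t)\,dt\to\kappa$. The claim about averages follows.

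Suppose that $U_\theta\not\equiv0$ for some $\theta\neq0$. Choose a branch of its argument on each cylinder of a sufficiently large fixed length. This writes $U_\theta=|U_\theta|e^{i\theta\psi}$ with $\psi$ real and continuous. Then (11) says that $e^{i\theta(\xi-\psi+\psi\circ\sigma)}=1$, so $\xi$ is lattice.

Hence, if $\xi$ is non-lattice, every profile is the constant $\kappa$, and so $u(x,t)\to\kappa$. ∎

## 4. Proof of (a), (b) and (c)

### The case $k=1$

Let $f$ be as above, fix $m$, and write $2\varepsilon=e^{-t}$ with $\varepsilon\le1$. The set $F$ is null, and $F_\varepsilon\setminus K_m$ has measure $O_m(\varepsilon)$. The rest of $F_\varepsilon$ lies in the gaps listed in (2).

The gap $\phi_wG$ meets $F_\varepsilon$ in measure $e^{-t}\min\{1,e^t|\phi_wG|\}$, and $f=e^{\pm\eta_m}f(\pi(wx_G))$ on this gap. Summing over the gaps and using (4) gives
$$2^{\delta-1}\!\int f\,dM_1^\varepsilon=e^{(1-\delta)t}\!\int_{F_\varepsilon}\!f\,d\lambda=e^{\pm\eta_m}\!\sum_{G\in\mathcal G_m}|G|^\delta h(x_G)\,u(x_G,t+\log|G|)+O_m(e^{-\delta t}).$$

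With $f=1$, the bounds in Proposition 2 give (a).

By Proposition 2, the finite sum tends to $c_m^*\kappa$ in Cesàro mean as $t\to\infty$. If $\xi$ is non-lattice, it does so in the ordinary sense. Cesàro means in $t$ are logarithmic means in $\varepsilon$.

Now let $m\to\infty$ and use Lemma 1. The corresponding limit of $\int f\,dM_1^\varepsilon$ exists and equals $2^{1-\delta}c\kappa=\gamma_1\int f\,d\nu$. Every continuous function is a difference of two positive ones, so (b) and (c) follow.

### The case $k=0$

Call a bounded interval $B$ *good* if it meets $F$ and its endpoints lie outside $F$. Then $\nu(B)>0$ and $\nu(\partial B)=0$, so the limits just proved hold when evaluated on $B$. Conversely, convergence on all good intervals gives convergence of the distribution functions on the dense set $\mathbb R\setminus F$, and hence weak convergence.

Fix a good $B$. Let $I$ run over the components of $\mathbb R\setminus F$ contained in $B$, and put
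$$V(\varepsilon)=2\varepsilon+\sum_I\min\{2\varepsilon,|I|\},\qquad N(\varepsilon)=2+2\,\#\{I:|I|>2\varepsilon\}.\tag{12}$$
For small $\varepsilon$, these equal $\lambda(F_\varepsilon\cap B)$ and $\#(\partial F_\varepsilon\cap B)$. The function $N$ is non-increasing and $V(\varepsilon)=\int_0^\varepsilon N$. Hence
$$V(s\varepsilon)-V(\varepsilon)\le(s-1)\,\varepsilon N(\varepsilon)\qquad\text{for all }s\ge0.\tag{13}$$

For (a), take $B\supset F$, so that $V(\varepsilon)\asymp\varepsilon^{1-\delta}$. Using (13) with $s=0$ and with one large fixed $s$ gives $N(\varepsilon)\asymp\varepsilon^{-\delta}$.

For (b), integrate by parts, using $V(\varepsilon)=O(\varepsilon^{1-\delta})$:
$$\int_T^1\varepsilon^{\delta-1}N(\varepsilon)\,d\varepsilon=(1-\delta)\int_T^1\varepsilon^{\delta-2}V(\varepsilon)\,d\varepsilon+O(1).$$
Divide by $2|\log T|$ and note that $\gamma_0=\frac{1-\delta}2\gamma_1$.

For (c), suppose that $V(\varepsilon)\sim A\varepsilon^{1-\delta}$. By (13), the number $A(s^{1-\delta}-1)/(s-1)$ is a lower bound for $\liminf\varepsilon^\delta N(\varepsilon)$ when $s>1$. It is an upper bound for $\limsup\varepsilon^\delta N(\varepsilon)$ when $s<1$. Letting $s\to1$ gives $\varepsilon^\delta N(\varepsilon)\to(1-\delta)A$. So, whether or not $\xi$ is lattice,
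$$M_1^\varepsilon\to\gamma_1\nu\quad\Longrightarrow\quad M_0^\varepsilon\to\gamma_0\nu.\tag{14}$$
This proves (c). ∎

## 5. Proof of (d)

By (b), a weak limit of $M_k^\varepsilon$ can only be $\gamma_k\nu$. By (14), convergence for either value of $k$ would therefore give $N(\varepsilon)\sim2\gamma_0\nu(B)\varepsilon^{-\delta}$ for every good $B$. In particular,
$$N(s\varepsilon)/N(\varepsilon)\to s^{-\delta}<1\qquad\text{for every }s>1.\tag{15}$$
We find a good interval for which this fails.

Let $\xi-\psi+\psi\circ\sigma$ take values in $\beta\mathbb Z$, with $\beta>0$. By the chain rule and telescoping,
$$\log r_w(x)\equiv\psi(x)-\psi(wx)\pmod\beta.\tag{16}$$
Since $\alpha>\delta$, Lemma 1 gives
$$\sum_{G\in\mathcal G_m}|G|^\alpha\le c_m\max_{G\in\mathcal G_m}|G|^{\alpha-\delta}\to0.$$
Fix $m$ with $4C\sum_{G\in\mathcal G_m}|G|^\alpha<\beta$. Then fix a word $z$, with $|z|\ge m$, so long that on $[z]$ the function $\psi$ is within $C\min_{G\in\mathcal G_m}|G|^\alpha$ of a constant $\psi_0$. Since $\pi[z]$ is infinite and $\mathbb R\setminus F$ is dense, $J_z$ contains a good interval $B$.

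Every component $I\subset B$ of $\mathbb R\setminus F$ is a gap of a word beginning with $z$. So $I=\phi_wG$ with $G\in\mathcal G_m$ and $wx_G\in[z]$. By (4) and (16), modulo $\beta$,
$$\log|I|\quad\text{lies within }2C|G|^\alpha\text{ of}\quad\log|G|+\psi(x_G)-\psi_0.$$

Thus all the numbers $\log|I|$ lie in finitely many closed arcs of $\mathbb R/\beta\mathbb Z$ of total length less than $\beta$. They therefore miss an arc. Hence there are $s>1$ and $\varepsilon_j=\varepsilon_0e^{-j\beta}$ such that no $|I|$ lies in $[2\varepsilon_j,2s\varepsilon_j]$ for any $j$. By (12), $N(s\varepsilon_j)=N(\varepsilon_j)$, which contradicts (15). ∎

This completes the proof of the Theorem.

## 6. The condition $\alpha>\delta$ is sharp

García [Ga] showed that the standard Cantor set with gap lengths $n^{-1/\delta}$ is generated by $C^{1+\delta}$ maps. We use the same gaps in a different order.

**Proposition 3.** *For each $\delta\in(0,1)$ there is a lattice system of two $C^{1+\delta}$ maps, with limit set of dimension $\delta$, for which both $M_0^\varepsilon$ and $M_1^\varepsilon$ converge weakly.*

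*Proof.* Number the words over $\{0,1\}$ by $n(\emptyset)=1$ and $n(aw)=2n(w)+a$. This is a bijection onto the positive integers.

Start with an interval $J_\emptyset$ of length $\sum_{n\ge1}n^{-1/\delta}$. Split each $J_w$, from left to right, into $J_{w0}$, an open interval $G_w$, and $J_{w1}$, with
$$|G_w|=n(w)^{-1/\delta},\qquad |J_w|=\sum_z|G_{wz}|.$$
Removing all the $G_w$ leaves a null Cantor set $F$.

Let $\rho=2^{-1/\delta}$. For $a\in\{0,1\}$ put $D_a=\rho$ outside the gaps, and
$$D_a(s)=\rho\exp\bigl(-2b\operatorname{dist}(s,F)/|G_w|\bigr)\qquad(s\in G_w).$$
Here $b=b_{a,w}\ge0$ is chosen so that $\int_{G_w}D_a=|G_{aw}|$, that is,
$$\int_0^1e^{-bs}\,ds=\Bigl(1+\frac a{2n(w)}\Bigr)^{-1/\delta}.$$
The left side decreases from $1$ to $0$ with non-vanishing derivative in $b$. So $b$ exists, and $b=O(1/n(w))=O(|G_w|^\delta)$. Consequently $D_a$ is $\delta$-Hölder on the closure of each gap, with a uniform constant. Being constant outside the gaps, it is $\delta$-Hölder everywhere. Also $0<D_a\le\rho<1$.

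Let $\phi_a$ be the primitive of $D_a$ that maps the left endpoint of $J_\emptyset$ to that of $J_a$. The correspondence $G_w\mapsto G_{aw}$ preserves order and $F$ is null, so $\phi_aJ_w=J_{aw}$. Thus $(\phi_0,\phi_1)$ is a $C^{1+\delta}$ system with limit set $F$. Its potential is the constant $\delta^{-1}\log2$. So it is lattice, its dimension is $\delta$, and $\nu(J_w)=2^{-|w|}$.

The gaps in $J_w$ have numbers $n(wz)=2^{|w|}n(z)+j_w$, where $j_w$ does not depend on $z$. Hence $2^{-|w|}(2\varepsilon)^{-\delta}+O(1)$ of them are longer than $2\varepsilon$. For a good $B$, the set $F\cap B$ is a finite disjoint union of sets $F\cap J_w$. Therefore
$$N(\varepsilon)\sim2^{1-\delta}\nu(B)\,\varepsilon^{-\delta},\qquad V(\varepsilon)=\int_0^\varepsilon N\sim\frac{2^{1-\delta}}{1-\delta}\,\nu(B)\,\varepsilon^{1-\delta}.$$
So both families of measures converge weakly. ∎

## References

[B] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, revised ed., Springer, 2008.

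[Fa] K. J. Falconer, On the Minkowski measurability of fractals, *Proc. Amer. Math. Soc.* 123 (1995), 1115–1124.

[Fe] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[Ga] I. García, A family of smooth Cantor sets, *Ann. Acad. Sci. Fenn. Math.* 36 (2011), 21–45.

[Gz] D. Gatzouras, Lacunarity of self-similar and stochastically self-similar sets, *Trans. Amer. Math. Soc.* 352 (2000), 1953–1983.

[Ke] H. Kesten, Renewal theory for functionals of a Markov chain with general state space, *Ann. Probab.* 2 (1974), 355–386.

[KK1] M. Kesseböhmer and S. Kombrink, Fractal curvature measures and Minkowski content for self-conformal subsets of the real line, *Adv. Math.* 230 (2012), 2474–2512.

[KK2] M. Kesseböhmer and S. Kombrink, Minkowski content and fractal Euler characteristic for conformal graph directed systems, *J. Fractal Geom.* 2 (2015), 171–227; arXiv:1211.7333.

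[KK3] M. Kesseböhmer and S. Kombrink, Minkowski measurability of infinite conformal graph directed systems and application to Apollonian packings, arXiv:1702.02854.

[Ko] S. Kombrink, Renewal theorems for processes with dependent interarrival times, *Adv. Appl. Probab.* 50 (2018), 1193–1216.

[KP] C. Klüppelberg and S. Pergamenchtchikov, Renewal theory for functionals of a Markov chain with compact state space, *Ann. Probab.* 31 (2003), 2270–2300.

[L] S. P. Lalley, Renewal theorems in symbolic dynamics, with applications to geodesic flows, non-Euclidean tessellations and their fractal limits, *Acta Math.* 163 (1989), 1–55.

[LP] M. L. Lapidus and C. Pomerance, The Riemann zeta-function and the one-dimensional Weyl–Berry conjecture for fractal drums, *Proc. London Math. Soc.* (3) 66 (1993), 41–69.

[MMP] P. Michel, S. Mischler and B. Perthame, General relative entropy inequality: an illustration on growth models, *J. Math. Pures Appl.* 84 (2005), 1235–1260.

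[MU] R. D. Mauldin and M. Urbański, *Graph Directed Markov Systems*, Cambridge University Press, 2003.

[PU] M. Pollicott and M. Urbański, Asymptotic counting in conformal dynamical systems, arXiv:1704.06896.

[RW] J. Rataj and S. Winter, On volume and surface area of parallel sets, *Indiana Univ. Math. J.* 59 (2010), 1661–1685.
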